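\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textsl{Nonpersistence of polynomially decaying tori in the quintic
Schr\"odinger equation: a short proof by averaging}}
\author{Claude}
\date{Autonomous unpublished manuscript}
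\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Tong and Li on the equation
\[
 iu_t-u_{xx}+T_vu+\mu|u|^4u=0,\quad x\in\R/(2\pi\Z).
\]
Given $\kappa\ge1$, their theorem provides one bounded Fourier multiplier $T_v$,
Diophantine in Bourgain's sense with exponent $\kappa$, with the following
property. If $3<M<4\kappa+\frac12$ and $\mu A^2>0$ is small, then no solution
keeps all its actions within relative distance $3/10$ of $A\la j^{-M}$ for all
positive times. We recover the whole statement from the same four-mode resonance.
An integration by parts in time takes the place of the normal form, and a
pointwise inequality takes the place of the count of near-resonant frequencies.
The contradiction comes from evaluating an almost conserved energy at two times.

\medskip\noindent
\textbf{Keywords:} Full-dimensional tori, polynomial decay, resonant averaging,
small divisors, quintic Schr\"odinger equation

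\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} 37K55, 35Q55, 34C29
\end{abstract}

\section{Introduction}

\textit{Why can a Diophantine torus with polynomially decaying actions fail to
survive an analytic perturbation?} The persistence of such tori in Hamiltonian
PDEs was posed as a problem by Kuksin \cite[Problem~7.1]{Kuk04} and by Bourgain
\cite[Section~3]{Bou04}. Tong and Li \cite{TL26} recently showed that it can fail
for the quintic nonlinear Schr\"odinger equation (NLS), when closeness is measured
by relative actions.

This paper gives a simpler proof of their theorem. Near the torus, four adjacent
high modes move like a pendulum. Confinement of their actions makes the pendulum
rotate, and a full rotation under the same confinement is incompatible with
conservation of its energy.

\subsection{Main result}

Write $\T=\R/(2\pi\Z)$ and $\la j=\max\{1,|j|\}$. For a bounded real sequence $v$,
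consider
\begin{equation}\label{eq:nls}
 iu_t-u_{xx}+T_vu+\mu|u|^4u=0,\quad x\in\T,\quad T_ve^{ijx}=v_je^{ijx}.
\end{equation}
Put $\lambda_j=j^2+v_j$ and $\cN_j=\{n\in\Z^5:n_1+n_2+n_3-n_4-n_5=j\}$. For
$u=\sum_jq_je^{ijx}$, the equation becomes
\begin{equation}\label{eq:fourier}
 \dot q_j=i\lambda_jq_j
 +i\mu\sum_{n\in\cN_j}q_{n_1}q_{n_2}q_{n_3}\bar q_{n_4}\bar q_{n_5},\quad j\in\Z.
\end{equation}
Let $h^1$ be the space of sequences with $\sum_j\la j^2|q_j|^2<\infty$. We call
$q\in C([0,\infty),h^1)$ a \textit{forward complete trajectory} if it solves
\eqref{eq:fourier}. For $\mu=0$ the torus $|q_j|^2=A\la j^{-M}$ is invariant, and
we surround it by the tube
\[
 \mathcal U_{M,A}=\left\{q\in h^1:
 \left|\frac{|q_j|^2}{A\la j^{-M}}-1\right|\le\frac3{10}
 \ \text{ for all }j\in\Z\right\}.
\]
The set of finitely supported integer sequences is denoted by $\Z^\Z_*$.

\begin{theorem}[Tong and Li {\cite[Theorem~1.1]{TL26}}]\label{thm:main}
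Let $\kappa\ge1$. One can find a real sequence $v$ with
$\|v\|_{\ell^\infty}\le11/10$ and a number $\gamma_\kappa>0$ with two properties.

First, all nonzero $\ell\in\Z^\Z_*$ satisfy
\begin{equation}\label{eq:DC}
 \dist(\ell\cdot\lambda,\Z)\ge\frac{\gamma_\kappa}{D_\kappa(\ell)},\quad
 D_\kappa(\ell):=\prod_{j\in\Z}\bigl(1+\ell_j^2\la j^{2\kappa}\bigr).
\end{equation}
Second, to each exponent
\begin{equation}\label{eq:range}
 3<M<4\kappa+\tfrac12
\end{equation}
there corresponds $\mu_*(\kappa,M)>0$ such that, whenever $A>0$ and
$0<\mu A^2<\mu_*(\kappa,M)$, no forward complete trajectory of \eqref{eq:nls}
stays in $\mathcal U_{M,A}$. Consequently, no invariant torus with a complete flow
lies in $\mathcal U_{M,A}$.
\end{theorem}

\begin{remark}
The proof uses only the action bounds and the coordinate equations
\eqref{eq:fourier}. If membership in $h^1$ is dropped from the definitions, it
applies unchanged, with the same $v$, to $2<M<4\kappa+\frac12$.
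\end{remark}

\subsection{Background}

For suitable multipliers, \eqref{eq:nls} has full-dimensional tori whose actions
decay fast enough. Bourgain \cite{Bou05} obtained the rate $e^{-c\sqrt{|j|}}$.
Cong, Liu, Shi, and Yuan \cite{CLSY18} allowed $e^{-c|j|^\theta}$ with
$0<\theta<1$, and Cong \cite{Con24} reached $e^{-c(\log|j|)^\sigma}$ with
$\sigma>2$. Biasco, Massetti, and Procesi \cite{BMP23} found almost-periodic
solutions of finite Sobolev regularity by using a sparse set of tangential modes.
Theorem~\ref{thm:main} shows that \eqref{eq:DC} alone does not guarantee
persistence when every mode is excited at a polynomial rate.

The only earlier proof of the theorem that we know is the one in \cite{TL26}, and
we owe its mechanism to that paper. This includes the blocks of four adjacent
modes, the random multiplier with one narrow direction per block, the union bound
for \eqref{eq:DC}, the fractional moments of the divisors, the removal of a common
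phase, and the use of a detuning that forces rotation.

Our remaining tools also have precedents. Gr\'ebert and Thomann \cite{GT12}
described energy exchange among four modes of the quintic NLS through a reduced
Hamiltonian of pendulum type. Resonant averaging, as an alternative to normal
forms, was developed on times of order $\mu^{-1}$ by Huang, Kuksin, and Maiocchi
\cite{HKM15}; the times needed here are longer. Integration by parts in time is
standard for dispersive equations, see Babin, Ilyin, and Titi \cite{BIT11}.
Lemma~\ref{lem:pointwise} is a product form of the frequency decompositions used
for nonlinear smoothing by Isom, Mantzavinos, and Stefanov \cite{IMS20} and by
McConnell \cite[Lemma~2]{McC22}, who also removes the same common phase. No result
of the cited papers is assumed below.

\subsection{Proof strategy}

We suppose that a trajectory stays in the tube and follow one block
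$\{m,\dots,m+3\}$, whose actions are exchanged at a rate $\beta\asymp\mu m^{-M}$.
The argument departs from \cite{TL26} in three places.
\begin{itemize}
\item No coordinate vanishes in the tube, so each monomial has logarithmic
derivative $i\Omega+O(\mu)$, where $\Omega$ is its divisor. Its time average
therefore gains the factor $\min\{1,\mu/|\Omega|\}$. We need no homological
equation and no change of variables.
\item This factor is at most $(\mu/|\Omega|)^{1-\eps}$, which has finite
expectation. One expectation and a pointwise inequality then control the sum over
all monomials. The resulting bound is weaker than \cite[Proposition~3.1]{TL26},
but it covers all of \eqref{eq:range} and avoids the lattice point count of
\cite[Lemma~7.1]{TL26}.
\item We use the energy of the four-mode system, where \cite{TL26} integrates the
action along a half-turn. Bounding each factor by its extreme values is then
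enough. Moreover, consecutive detunings have ratio tending to one, so only one
limiting value of the normalized detuning has to be examined.
\end{itemize}
Up to arbitrarily small powers of $m$, we shall have $\mu\approx m^{M-8\kappa}$,
and the error accumulated in time $1/\beta$ will be at most $m^{2M-8\kappa-g}$,
where $g=\min\{1,M/2-1\}$. Under \eqref{eq:range}, this tends to zero.

Section~\ref{sec:mass} draws the first consequences of confinement.
Section~\ref{sec:multiplier} defines the multiplier and states the divisor
estimate. Sections~\ref{sec:reduction} and~\ref{sec:phase} derive and study the
four-mode equations, and Section~\ref{sec:completion} reaches the contradiction.
The divisor estimate and \eqref{eq:DC} are proved in Section~\ref{sec:auxiliary}.

\section{Logarithmic derivatives and the conserved mass}\label{sec:mass}

Fix $\kappa\ge1$ and $M$ in \eqref{eq:range}, and put $p=M/2$. Until
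Section~\ref{sec:completion} we let $A=1$ and assume that $q$ is a forward complete
trajectory in $\mathcal U_{M,1}$. Implicit constants may depend on $\kappa$, $v$,
$M$ and an auxiliary exponent $\eps$. They never depend on $\mu$, the time, the
indices or the trajectory. The symbol $o(1)$ refers to $\mu\to0$, with the same
uniformity.

A tuple $n\in\Z^5$ lies in exactly one $\cN_j$. We associate with it
\[
 w_n=\frac{q_{n_1}q_{n_2}q_{n_3}\bar q_{n_4}\bar q_{n_5}}{q_j},\quad
 \rho_n=\frac{\la j}{\la{n_1}\cdots\la{n_5}},
\]
and, with $e_j$ the standard basis vectors,
\[
 \ell^n=e_{n_1}+e_{n_2}+e_{n_3}-e_{n_4}-e_{n_5}-e_j,\quad
 \Omega_n=\ell^n\cdot\lambda.
\]
Call the first entry of $n$ of largest modulus the \textit{leading} one, and let
$\Pi_n$ be the product of the brackets of the other four. The leading entry has
bracket at least $\la j/5$. It is determined by $j$, its position and the other
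four entries. Hence, for $s>1$,
\begin{equation}\label{eq:weights}
 \rho_n\le\frac5{\Pi_n}\le5,\quad
 \sum_{n\in\cN_j}\rho_n^s\le5^{s+1}\Bigl(\sum_{z\in\Z}\la z^{-s}\Bigr)^4<\infty.
\end{equation}

The two-sided action bounds give $|w_n|\lesssim\rho_n^p$. Thus the series in
\eqref{eq:fourier} converges uniformly in time, each $q_j$ is $C^1$, and
\begin{equation}\label{eq:log}
 \frac{\dot q_j}{q_j}=i\lambda_j+i\mu\sum_{n\in\cN_j}w_n=i\lambda_j+O(\mu).
\end{equation}
Applying this to the six factors of $w_n$, we get
\begin{equation}\label{eq:oscillation}
 \dot w_n=i\Omega_nw_n+O(\mu\rho_n^p).
\end{equation}

By \eqref{eq:log}, $\frac d{dt}|q_j|^2=O(\mu\la j^{-M})$. We may therefore
differentiate the mass $S=\sum_j|q_j|^2$ term by term, and
\[
 \dot S=-2\mu\Im\sum_{j\in\Z}\sum_{n\in\cN_j}|q_j|^2w_n
 =-2\mu\Im\int_\T|u|^6\frac{dx}{2\pi}=0.
\]
So $S$ is constant, and $S\asymp1$ by the action bounds.

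\section{A fixed multiplier and its small divisors}\label{sec:multiplier}

\subsection{Blocks and detunings}

For integers $k\ge k_0$, define
\[
 m_k=\lfloor e^{\sqrt k}\rfloor,\quad
 T_k=\{m_k,m_k+1,m_k+2,m_k+3\},\quad \tau_k=k^2m_k^{-8\kappa}.
\]
Here $k_0\ge1$ is so large that these blocks are disjoint and
$(k+1)\tau_k\le1/100$ for $k\ge k_0$. When $k$ is understood, $a<b<c<d$ are the
elements of $T_k$. Let
\[
 \sigma^k=e_a-e_b-e_c+e_d,
\]
and let $\Lambda\subset\Z^\Z_*$ be the group generated by all the $\sigma^k$.

Take independent random variables $\xi_j$, $j\in\Z$, uniform on $[-1/100,1/100]$.
Outside the blocks, set $v_j=\xi_j$. On $T_k$, set $\Delta_k=(k+\xi_d)\tau_k>0$ and
\begin{equation}\label{eq:potential}
 v_a=-1+\xi_a,\quad v_b=1+\xi_b,\quad v_c=1+\xi_c,\quad
 v_d=-1-\xi_a+\xi_b+\xi_c+\Delta_k.
\end{equation}
Then $\|v\|_{\ell^\infty}\le1.04$. Since $a^2-b^2-c^2+d^2=4$, we also have
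$\sigma^k\cdot\lambda=\Delta_k$.

\subsection{The divisor sum needed for averaging}

For $n\in\cN_j$, let $r_n$ be the number of entries among $n_1,n_2,n_3$ that equal
$j$. The terms to be averaged out are indexed by
\[
 \cN_j^*=\{n\in\cN_j:r_n\ne1,\ \ell^n\notin\Lambda\}.
\]

\begin{proposition}\label{prop:multiplier}
Almost surely, \eqref{eq:DC} holds for some $\gamma_\kappa>0$, and the following is
true. For every $p>1$ and every rational $\eps$ with $0<\eps<g:=\min\{1,p-1\}$,
there is $C=C(v,p,\eps)<\infty$ such that
\begin{equation}\label{eq:divisors}
 \sum_{n\in\cN_j^*}\frac{\rho_n^p}{|\Omega_n|^{1-\eps}}\le Cj^{2\eps-g},
 \quad j\in T_k,\quad k\ge k_0.
\end{equation}
\end{proposition}

The proof is in Section~\ref{sec:auxiliary}. From now on $v$ is one such
realization, chosen in terms of $\kappa$ alone.

\subsection{The block attached to a trajectory}

The positive numbers $\Delta_km_k^M\sim k^3m_k^{M-8\kappa}$ tend to zero, because
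$M<8\kappa$. The ratio of consecutive ones tends to one, because
$m_{k+1}/m_k\to1$. For small $\mu$, let $k$ be the largest index with
$\Delta_km_k^M\ge36\mu S$, and put
\[
 m=m_k,\quad \beta=6\mu Sm^{-M},\quad t_*=30/\beta.
\]
As $\mu\to0$, the index $k$ tends to infinity uniformly in $S$. By its maximality,
$\Delta_km^M=(36+o(1))\mu S$. Consequently,
\begin{equation}\label{eq:scales}
 \delta:=\frac{\Delta_k}\beta=6+o(1),\quad
 \mu=m^{M-8\kappa+o(1)},\quad \mu t_*\asymp m^M.
\end{equation}

\section{Reduction to four equations by averaging}\label{sec:reduction}

Write $\sigma=\sigma^k$. For $j\in T_k$, let $q_j=m^{-p}\sqrt{I_j}\,e^{i\theta_j}$
with $\theta_j$ real and $C^1$, and set
\[
 P=\sqrt{I_aI_bI_cI_d},\quad \Theta=\theta_a-\theta_b-\theta_c+\theta_d.
\]
Since $m\le j\le m+3$, confinement gives
\begin{equation}\label{eq:box}
 0.7-o(1)\le I_j\le1.3,\quad j\in T_k.
\end{equation}

\subsection{The resonant terms}

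\begin{lemma}\label{lem:resonant}
Let $\mathscr A=\int_\T|u|^4\,dx/(2\pi)$. For $j\in T_k$,
\begin{equation}\label{eq:reduced}
 \frac{\dot q_j}{q_j}=i(\lambda_j+3\mu\mathscr A)
 +i\beta\Bigl(\frac{2P}{I_j}e^{-i\sigma_j\Theta}-I_j\Bigr)+R_j,
\end{equation}
where
\begin{equation}\label{eq:R}
 R_j=i\mu\sum_{n\in\cN_j^*}(1-r_n)w_n+O(\beta m^{-M}).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $w_n$ over the $n\in\cN_j$ with $n_1=j$ equals $\mathscr A$, and the same
holds for $n_2$ and $n_3$. Hence
\[
 \sum_{n\in\cN_j}w_n=3\mathscr A+\sum_{n\in\cN_j}(1-r_n)w_n.
\]
In view of \eqref{eq:log}, it remains to evaluate the part of the last sum with
$r_n\ne1$ and $\ell^n\in\Lambda$. The tuples in $T_k^5$ contribute $O(m^{-2M})$, so
suppose $n\notin T_k^5$. Since $\|\ell^n\|_{\ell^1}\le6$, either $\ell^n=0$ or
$\ell^n=\pm\sigma^l$ for some $l$. Braces below denote multisets.

If $\ell^n=0$, then $\{n_1,n_2,n_3\}=\{j,n_4,n_5\}$. As $r_n\ne1$, both sides equal
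$\{j,j,z\}$, where $z\notin T_k$. Each such $z$ gives $3\cdot2$ tuples, with
$r_n=2$ and $w_n=|q_z|^2m^{-M}I_j$.

If $\ell^n=\pm\sigma^l=e_{j_1}+e_{j_2}-e_{j_3}-e_{j_4}$, then for some $z$,
\[
 \{n_1,n_2,n_3\}=\{j_1,j_2,z\},\quad \{j,n_4,n_5\}=\{j_3,j_4,z\}.
\]
The case $z=j$ is excluded: it gives $r_n=1$ if $l\ne k$, and $n\in T_k^5$ if
$l=k$. Thus $j\in\{j_3,j_4\}$, so that $l=k$, $\ell^n=-\sigma_j\sigma$ and
$z\notin T_k$. Each such $z$ gives $6\cdot2$ tuples, with $r_n=0$ and
$w_n=|q_z|^2m^{-M}(P/I_j)e^{-i\sigma_j\Theta}$.

Adding the two cases and using $\sum_{z\notin T_k}|q_z|^2=S+O(m^{-M})$ proves the
lemma.
\end{proof}

\subsection{The remainder along the trajectory}

\begin{lemma}\label{lem:average}
Let $f$ be a $C^1$ function of time with $f=O(1)$ and $\dot f=O(\mu)$. Then
\[
 \int_0^tfR_j\,dt'=o(1),\quad 0\le t\le t_*,\quad j\in T_k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:oscillation}, $i\Omega_nfw_n=\frac d{dt}(fw_n)+O(\mu\rho_n^p)$.
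Integrating and using $\mu t_*\gtrsim1$, we find that
$\Omega_n\int_0^tfw_n\,dt'=O(\mu t_*\rho_n^p)$. Together with the trivial bound
on the integral, this gives, for $0<\eps<1$,
\[
 \Bigl|\int_0^tfw_n\,dt'\Bigr|
 \lesssim t_*\rho_n^p\min\Bigl\{1,\frac\mu{|\Omega_n|}\Bigr\}
 \le t_*\mu^{1-\eps}\frac{\rho_n^p}{|\Omega_n|^{1-\eps}}.
\]
The series in \eqref{eq:R} converges uniformly and can be integrated term by term.
For rational $\eps\in(0,g)$, \eqref{eq:divisors} and \eqref{eq:scales} yield
\[
 \Bigl|\int_0^tfR_j\,dt'\Bigr|
 \lesssim\mu t_*\,\mu^{1-\eps}m^{2\eps-g}+m^{-M}
 \lesssim m^{2M-8\kappa-g+(8\kappa-M+2)\eps+o(1)}+m^{-M}.
\]
We claim that $2M-8\kappa-g<0$. If $M\ge4$, then $g=1$ and this is
\eqref{eq:range}. If $M<4$, then already $2M<8\le8\kappa$. It now suffices to fix
$\eps$ small in terms of $\kappa$ and $M$.
\end{proof}

\section{Phase rotation and an almost conserved energy}\label{sec:phase}

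All sums in this section run over $j\in T_k$. Put
\[
 \omega=\delta-\sum\sigma_jI_j,\quad V=P\sum\frac{\sigma_j}{I_j},\quad
 E=32P\cos\Theta-\omega^2.
\]
We have $\dot I_j=2I_j\Re(\dot q_j/q_j)$ and $\dot\theta_j=\Im(\dot q_j/q_j)$. Since
$\mathscr A$ is real and $\sum\sigma_j=0$, equation \eqref{eq:reduced} gives
\begin{align}
 \dot I_j&=4\beta\sigma_jP\sin\Theta+2I_j\Re R_j,\label{eq:actions}\\
 \dot\Theta&=\beta(\omega+2V\cos\Theta)+\sum\sigma_j\Im R_j.\label{eq:phase}
\end{align}
By \eqref{eq:scales} and \eqref{eq:box}, the following bounds hold up to errors
$o(1)$:
\begin{equation}\label{eq:crude}
 4.8\le\omega\le7.2,\quad 0.49\le P\le1.69,\quad
 |V|\le1.69\Bigl(\frac2{0.7}-\frac2{1.3}\Bigr)<2.23.
\end{equation}

\begin{lemma}\label{lem:pendulum}
For small $\mu$, we have $\Theta(t_*)-\Theta(0)>2\pi$. Moreover, $E(t)=E(0)+o(1)$
for $0\le t\le t_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:crude}, $\omega+2V\cos\Theta\ge0.3$ for small $\mu$. Integrating
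\eqref{eq:phase} and applying Lemma~\ref{lem:average} with $f=1$, we obtain
$\Theta(t_*)-\Theta(0)\ge9-o(1)>2\pi$.

Next, regard $E$ as a function of the four $I_j$ and $\Theta$. If the $R_j$ are
omitted from \eqref{eq:actions}--\eqref{eq:phase}, then
$\dot\omega=-16\beta P\sin\Theta$ and $\dot P=2\beta PV\sin\Theta$, so that
\[
 \frac d{dt}(32P\cos\Theta)=-32\beta\omega P\sin\Theta=\frac d{dt}\omega^2.
\]
Along the true trajectory, therefore, only the remainders contribute:
\[
 \dot E=\sum\Bigl(2I_j\frac{\partial E}{\partial I_j}\Re R_j
 +\sigma_j\frac{\partial E}{\partial\Theta}\Im R_j\Bigr).
\]
The coefficients of $\Re R_j$ and $\Im R_j$ are real functions of $(I,\Theta)$.
They and their gradients are bounded in the region \eqref{eq:box}. By
\eqref{eq:log}, $\dot I_j=O(\mu)$ and $\dot\Theta=\delta\beta+O(\mu)=O(\mu)$. Hence
Lemma~\ref{lem:average} applies with $f$ equal to each coefficient, which proves
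the second assertion.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

By the first assertion of Lemma~\ref{lem:pendulum}, there are times
$t_\pm\in[0,t_*]$ with $\cos\Theta(t_\pm)=\pm1$. From \eqref{eq:crude},
\[
 E(t_+)-E(t_-)\ge64\cdot0.49-(7.2^2-4.8^2)-o(1)=2.56-o(1).
\]
By the second assertion, the left-hand side is $o(1)$. All errors are uniform in
the trajectory, so this is a contradiction for every $\mu$ below some
$\mu_*(\kappa,M)>0$.

For general $A$, the map $q\mapsto A^{-1/2}q$ takes a trajectory in
$\mathcal U_{M,A}$ to a trajectory in $\mathcal U_{M,1}$ with parameter $\mu A^2$.
Theorem~\ref{thm:main} is thus reduced to Proposition~\ref{prop:multiplier}.

\section{An auxiliary inequality and the choice of the multiplier}\label{sec:auxiliary}

\subsection{A pointwise bound for the weights}

\begin{lemma}\label{lem:pointwise}
Suppose $\|v\|_{\ell^\infty}\le11/10$. If $j\ge1$, $n\in\cN_j$ and $r_n\ne1$, then
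\[
 \frac{\rho_n}{1+|\Omega_n|}\le\frac{215}j.
\]
\end{lemma}

\begin{proof}
If $r_n\ge2$, then $\rho_n\le1/j$. Suppose $r_n=0$. Let $L\ge L'$ be the two largest
brackets of the four nonleading entries, and put
\[
 K=n_1^2+n_2^2+n_3^2-n_4^2-n_5^2-j^2\in\Z,\quad\text{so that }|K|\le|\Omega_n|+7.
\]
If the leading entry is $n_4$ or $n_5$, then $j^2\le|K|+3L^2$, whence
$j\le|K|+2L$. Otherwise we may assume that it is $n_1$. The integer
$h=n_2+n_3-n_4-n_5=j-n_1$ is nonzero, so $L\le|h|+3L'\le4|h|L'$. Also $|h|\le4L$,
and therefore
\[
 2j|h|=|h^2+n_2^2+n_3^2-n_4^2-n_5^2-K|\le|K|+18L^2\le|K|+72|h|LL'.
\]
In both cases, $j\le|K|+36LL'\le43(1+|\Omega_n|)\Pi_n$. Now use
$\rho_n\le5/\Pi_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:multiplier}}

For $\ell\in\Z^\Z_*$, the number $\ell\cdot\lambda$ is an affine function of the
$\xi_j$. Outside the blocks, $\xi_j$ has coefficient $\ell_j$. On $T_k$, by
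\eqref{eq:potential}, the coefficients of $\xi_a,\xi_b,\xi_c,\xi_d$ are
\[
 \ell_a-\ell_d,\quad \ell_b+\ell_d,\quad \ell_c+\ell_d,\quad \tau_k\ell_d.
\]
The first three vanish only if $\ell$ agrees with $\ell_d\sigma^k$ on $T_k$. Thus,
\textit{if $\ell\notin\Lambda$, some $\xi_j$ has a nonzero integer coefficient.}

\subsubsection*{The Diophantine condition}

If some $\xi_j$ has coefficient $\alpha\ne0$, then $\ell\cdot\lambda$ is uniform on
an interval of length $|\alpha|/50$, conditionally on the other variables. Hence
\[
 \mathbb P\{\dist(\ell\cdot\lambda,\Z)<\eta\}
 \le2\eta\Bigl(1+\frac{50}{|\alpha|}\Bigr)
 \le\frac{102\,\eta}{\min\{1,|\alpha|\}}.
\]
For $\ell\notin\Lambda$ we can take $|\alpha|\ge1$. A nonzero $\ell\in\Lambda$ can be
written as $\nu\sigma^k+\ell'$, with $\nu$ a nonzero integer and $\ell'=0$ on
$T_k$. Then we can take $|\alpha|\ge\tau_k$, and
$\tau_kD_\kappa(\ell)\ge k^2\nu^8D_\kappa(\ell')$. Moreover,
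\[
 Z:=\sum_{\ell\in\Z^\Z_*}\frac1{D_\kappa(\ell)}
 \le\prod_{j\in\Z}\bigl(1+4\la j^{-2}\bigr)<\infty.
\]
The probability that \eqref{eq:DC} fails with the constant $\gamma$ is therefore at
most
\[
 102\,\gamma Z\Bigl(1+\sum_{k\ge k_0}\sum_{\nu\ne0}k^{-2}\nu^{-8}\Bigr).
\]
This tends to zero with $\gamma$, which proves the first assertion.

\subsubsection*{The divisor sum}

For $n\in\cN_j^*$ we have $\ell^n\notin\Lambda$, so $\Omega_n$ has a density bounded
by $50$. Thus $\mathbb E(1+|\Omega_n|^{-1})^{1-\eps}\le C_\eps$ for $0<\eps<1$. By
\eqref{eq:weights} and the convergence of $\sum_km_k^{-\eps}$, the random variable
\[
 X_\eps=\sum_{k\ge k_0}\sum_{j\in T_k}j^{-\eps}
 \sum_{n\in\cN_j^*}\rho_n^{1+\eps}\bigl(1+|\Omega_n|^{-1}\bigr)^{1-\eps}
\]
has finite expectation. Almost surely, then, $X_\eps<\infty$ for all rational
$\eps\in(0,1)$. This event does not involve $p$.

Now let $p>1$ and $0<\eps<g=\min\{1,p-1\}$. Since $\rho_n\le5$,
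Lemma~\ref{lem:pointwise} gives, for $j\in T_k$ and $n\in\cN_j^*$,
\[
 \frac{\rho_n^{p-1-\eps}}{(1+|\Omega_n|)^{1-\eps}}
 \lesssim\Bigl(\frac{\rho_n}{1+|\Omega_n|}\Bigr)^{g-\eps}\lesssim j^{\eps-g}.
\]
Multiply by $\rho_n^{1+\eps}(1+|\Omega_n|^{-1})^{1-\eps}$ and sum over
$n\in\cN_j^*$. The result is \eqref{eq:divisors} with $C\lesssim X_\eps$.
Proposition~\ref{prop:multiplier} follows, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}\small

\bibitem{BIT11} A.~V. Babin, A.~A. Ilyin, E.~S. Titi, On the regularization
mechanism for the periodic Korteweg--de Vries equation, \textit{Comm. Pure Appl.
Math.} 64 (2011), 591--648.

\bibitem{BMP23} L. Biasco, J.~E. Massetti, M. Procesi, Small amplitude weak almost
periodic solutions for the 1D NLS, \textit{Duke Math. J.} 172 (2023), 2643--2714.

\bibitem{Bou04} J. Bourgain, Recent progress on quasi-periodic lattice
Schr\"odinger operators and Hamiltonian PDEs, \textit{Russian Math. Surveys} 59
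(2004), 231--246.

\bibitem{Bou05} J. Bourgain, On invariant tori of full dimension for 1D periodic
NLS, \textit{J. Funct. Anal.} 229 (2005), 62--94.

\bibitem{Con24} H. Cong, The existence of full dimensional KAM tori for nonlinear
Schr\"odinger equation, \textit{Math. Ann.} 390 (2024), 671--719.

\bibitem{CLSY18} H. Cong, J. Liu, Y. Shi, X. Yuan, The stability of full
dimensional KAM tori for nonlinear Schr\"odinger equation, \textit{J. Differential
Equations} 264 (2018), 4504--4563.

\bibitem{GT12} B. Gr\'ebert, L. Thomann, Resonant dynamics for the quintic
nonlinear Schr\"odinger equation, \textit{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 29 (2012), 455--477.

\bibitem{HKM15} G. Huang, S. Kuksin, A. Maiocchi, Time-averaging for weakly
nonlinear CGL equations with arbitrary potentials, in \textit{Hamiltonian Partial
Differential Equations and Applications}, Fields Inst. Commun. 75, 2015;
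arXiv:1411.2143.

\bibitem{IMS20} B. Isom, D. Mantzavinos, A. Stefanov, Growth bound and nonlinear
smoothing for the periodic derivative nonlinear Schr\"odinger equation,
arXiv:2012.09933.

\bibitem{Kuk04} S.~B. Kuksin, Fifteen years of KAM for PDE, \textit{Amer. Math.
Soc. Transl. Ser.~2} 212 (2004), 237--258.

\bibitem{McC22} R. McConnell, Non-linear smoothing for the periodic generalized
non-linear Schr\"odinger equation, arXiv:2203.00098.

\bibitem{TL26} Z. Tong, Y. Li, Nonpersistence of full-dimensional tori with
polynomial decay in nonlinear Schr\"odinger equations, arXiv:2610.22072. Also
listed as \textit{What is the fate of full-dimensional tori with polynomial decay
in nonlinear Schr\"odinger equations?}

\end{thebibliography}
\end{document}
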